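\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bbm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbbm{1}}

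\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[Optimal decay for the cubic Szeg\H{o} equation]{The cubic Szeg\H{o} equation on the real line: well-posedness under optimal decay conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cubic Szeg\H{o} equation, slowly decaying data, Hankel operators}

\begin{abstract}
G\'erard and Pushnitski extended the flow of the cubic Szeg\H{o} equation on the line to the Hardy class $H^2$. We extend it to a Banach space which contains the constants and the Hardy class with the weight $(1+\abs{x})^{-1}$, and we show that this amount of mean square decay is optimal. We also find the critical pointwise decay rate. On data dominated at infinity by $(\Lambda\log\log\abs{x}/\log\abs{x})^{1/2}$, the flow map is continuous for $\abs{t}<\pi/(8\Lambda)$ and discontinuous for $\abs{t}>\pi/(8\Lambda)$.
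\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec.a}

\subsection{The equation and the classes of initial data}
Let $H^p\subset L^p(\bbR)$ denote the Hardy classes of the upper half-plane, and let $\bbP:L^2(\bbR)\to H^2$ be the orthogonal projection. The \emph{cubic Szeg\H{o} equation}
\begin{equation}
i\partial_tu=\bbP(\abs{u}^2u),\qquad x,t\in\bbR,
\label{a1}
\end{equation}
is due to G\'erard and Grellier \cite{GG1} on the circle and to Pocovnicu \cite{P1,P2} on the line. G\'erard and Pushnitski \cite[Theorem 1.1]{GP2} proved that its flow map $\Phi(t)$ extends continuously to $H^2$. The extension preserves the norm, and on $H^2\cap H^4$ it preserves the energy $E(u)=\frac14\norm{u}_{H^4}^4$.

Membership of $H^2$ combines a local condition with a decay condition. This paper determines how much decay is needed. We work inside the class $\fH=(z+i)H^2$, which is the conformal image of the Hardy class $H^2(\bbT)$ of the disk. It is a Hilbert space for each of the inner products
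\[
\jap{f,g}_y=\frac1\pi\int_{\bbR}f(x)\ol{g(x)}\,\frac{y\,dx}{x^2+y^2},\qquad y>0 .
\]
The norms $\norm{\cdot}_y$ are equivalent, and we write $\norm{\cdot}_\fH$ for the one with $y=1$. For $0<\theta<2$, let $H^2_\theta$ be the space of all $u\in\fH$ for which
\begin{equation}
\int_\bbR\frac{\abs{u(x)}^2}{(1+\abs{x})^{\theta}}\,dx\asymp\int_1^\infty\norm{u}_y^2\,\frac{dy}{y^\theta}
\label{a2}
\end{equation}
is finite. The critical space turns out to be $H^2_1$. To obtain a flow, we enlarge it by allowing a slowly varying mean value. Set
\begin{equation}
[u]_R=\inf_{c_0}\biggl\{\int_R^\infty\abs{c_0'(y)}\,dy+\Bigl(\int_R^\infty\norm{u-c_0(y)}_y^2\,\frac{dy}{y}\Bigr)^{1/2}\biggr\},
\label{a3}
\end{equation}
where $c_0$ runs over locally absolutely continuous complex functions. Let $X$ be the Banach space of all $u\in\fH$ with $\norm{u}_X:=\norm{u}_\fH+[u]_1<\infty$. It contains the constants and $H^2_1$, hence all $H^p$ with $2\le p<\infty$. Every $u\in X$ has a limit $u(\infty)=\lim_{y\to\infty}u(iy)$.

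\subsection{Main results}

\begin{theorem}\label{thm.a1}
The flow $\Phi(t)$ extends from $H^2$ to a one-parameter group of maps of $X$ with the following properties:
\begin{enumerate}[\rm (i)]
\item
the map $(t,u)\mapsto\Phi(t)u$ is continuous from $\bbR\times X$ to $X$;
\item
$(\Phi(t)u)(\infty)=e^{-it\abs{u(\infty)}^2}u(\infty)$, and the invariant subspace $\{u(\infty)=0\}$ is the closure of $H^2$ in $X$, so the continuous extension is unique there;
\item
$\Phi$ restricts to a continuous flow on $H^2_\theta$ for every $0<\theta<1$;
\item
$\Phi$ restricts to a continuous flow on the whole of $H^4$, and it preserves $E$.
\end{enumerate}
\end{theorem}

The extension is given by an explicit formula (Theorem~\ref{thm.e2}). Part (iii) fails for $\theta\geq1$ (Remark~\ref{rmk.f3}).

It is natural to hope for an extension to all data that tend to zero in mean square. This is false, and the threshold can be located exactly. Let $\bbP_Y$ be the projection onto $\fH$ which is orthogonal for $\jap{\cdot,\cdot}_Y$. For $f\in L^2(\bbR)$, the difference $\bbP_Yf-\bbP f$ is a constant. We call $u\in C([0,T];\fH)$ a \emph{weak solution} if
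\begin{equation}
\sup_{0\le t\le T}\Bigl(\norm{u(t)}_{\rm BMO}+\sup_{y\geq1}\abs{u(t,iy)}\Bigr)<\infty
\label{a4}
\end{equation}
and the distribution $i\partial_tu-\bbP_1(\abs{u}^2u)$ does not depend on $x$. Thus any renormalisation of \eqref{a1} by a function of time is permitted.

\begin{theorem}\label{thm.a2}
Let $N:[1,\infty)\to(0,\infty)$ be non-decreasing. Equip the set
\[
\calK_N=\Bigl\{u\in\fH:\ \int_{-R}^R\abs{u(x)}^2dx\le N(R)\ \text{ for all }R\geq1\Bigr\}
\]
with the topology of $\fH$. The following are equivalent:
\begin{enumerate}[\rm (a)]
\item
$\int_1^\infty N(R)R^{-2}dR<\infty$;
\item
for every $t$, the map $\Phi(t)$ extends from $\calK_N\cap H^2$ to a continuous map $\calK_N\to\fH$;
\item
every $u_0\in\calK_N$ which is bounded on $\bbR$ together with all its derivatives is the initial value of a weak solution on some interval $[0,T]$, $T>0$.
\end{enumerate}
\end{theorem}

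The union of the sets $\calK_N$ satisfying (a) is exactly $H^2_1$. For pointwise bounds the answer is different.

\begin{theorem}\label{thm.a3}
Let $\omega$ be a positive continuous function on $\bbR$ for which the limit
\[
\Lambda=\lim_{\abs{x}\to\infty}\omega(x)^2\,\frac{\log\abs{x}}{\log\log\abs{x}}\in[0,\infty]
\]
exists. Equip $\calB_\omega=\{u\in\fH:\abs{u}\le\omega\text{ a.e.}\}$ with the topology of $\fH$. Let $T>0$.
\begin{enumerate}[\rm (i)]
\item
If $\Lambda T<\pi/8$, then $\Phi$ extends from $[-T,T]\times(\calB_\omega\cap H^2)$ to a continuous map $[-T,T]\times\calB_\omega\to\fH$.
\item
If $\Lambda T>\pi/8$ and $t=\pm T$, then there are $u_n\in\calB_\omega\cap H^2$ such that $u_n\to0$ uniformly and $\inf_n\abs{(\Phi(t)u_n)(i)}>0$.
\end{enumerate}
\end{theorem}

For example, if $\omega(x)=(\log(2+\abs{x}))^{-\gamma}$, the extension exists if and only if $\gamma\geq1/2$. Note that the Cauchy integral defining $\bbP(\abs{u}^2u)$ converges for all $\gamma>1/3$. We do not decide what happens at the single time $T=\pi/(8\Lambda)$.

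\subsection{The role of the unit circle}
For $Y>0$, the function
\[
\zeta_Y(z)=\frac{Y+iz}{Y-iz}
\]
maps the upper half-plane onto the disk and identifies $(\fH,\norm{\cdot}_Y)$ with $H^2(\bbT)$. The Szeg\H{o} flow on $H^2(\bbT)$, constructed in \cite{GP1}, becomes a flow $\Phi_Y(t)$ on $\fH$. It corresponds to the equation $i\partial_tu=\bbP_Y(\abs{u}^2u)$ and preserves $\norm{\cdot}_Y$. We obtain $\Phi(t)$ as the limit of $\Phi_Y(t)$ as $Y\to\infty$.

\subsection{Outline of the method}
In Section~\ref{sec.c} we rewrite the explicit formula of \cite{GG3} as an integral equation in the time variable, of Gelfand--Levitan type. We also prove a compactness lemma. It adapts the argument of \cite{GP1,GP2} based on the Wold decomposition and trace class perturbations.

The main new tool, derived in Section~\ref{sec.d}, is a differential equation in the height $y$. It carries the ingredients of the formula from the point $iY$ to the point $iy$. After a change of unknowns of Harris--Lutz type, its coefficients are integrable for $u\in X$. This gives Theorem~\ref{thm.a1} in Section~\ref{sec.e}. The negative part of Theorem~\ref{thm.a2} is proved in Section~\ref{sec.f} by direct estimates. In Section~\ref{sec.g} we use a factorisation of Gohberg--Semencul type to pass to a Riccati equation. Its linear part is solved by a Bessel function, whose growth produces the constant $\pi/8$.

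\subsection{Earlier and related work}
Choffrut and Pocovnicu \cite{CP} proved norm inflation for \eqref{a1} in Sobolev spaces of negative order, so the result of \cite{GP2} is optimal in the Sobolev scale. On the circle, G\'erard and Koch \cite{GK} proved well-posedness in BMO and ill-posedness in $L^\infty$. Like the latter result, our example in Section~\ref{sec.f} exploits the unboundedness of $\bbP$ on $L^\infty$.

More recently, the formula of \cite{GP2} has led to a soliton and breather resolution theorem \cite{GG4}, and the result of \cite{GP1} has been extended to matrix-valued data \cite{GLM}. A general stability principle for explicit formulas is developed in \cite{GL}. An explicit formula with non-zero boundary conditions is known for the focusing Calogero--Moser derivative Schr\"odinger equation \cite{Sun}. The published well-posedness results for \eqref{a1} that we know of all assume $u\in H^2$. The finite time in Theorem~\ref{thm.a3} recalls Tychonoff's theory of the heat equation with data of size $e^{\Lambda x^2}$.

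\subsection{Notation}
Without a subscript, $\jap{\cdot,\cdot}$ and $\norm{\cdot}$ refer to $L^2(\bbR)$. The map $u(z)\mapsto\ol{u(-\ol z)}$ reverses time for all the flows, so we consider only $t\in[0,T]$, with $T$ fixed. Constants may depend on $T$. For functions on $[0,T]$ we write
\[
(f*g)(s)=\int_0^sf(s-\sigma)g(\sigma)\,d\sigma .
\]
The unit of this product is the Dirac mass $\delta$, and $\1$ is the constant function on $[0,T]$. We denote by $C^0$ and $C^{1/2}$ the spaces of continuous and of $\frac12$-H\"older functions on $[0,T]$. Convolution maps $C^{1/2}\times C^0$ boundedly into $C^{1/2}$. Two background facts are stated in Appendix~\ref{app}.

\section{Preliminaries}\label{sec.b}

\subsection{Differentiation in the height}
Set
\[
e_y(x)=\frac{\sqrt{y/\pi}}{y-ix},\qquad
D_yf=\bbP(f\ol{e_y})=(f-f(iy))\ol{e_y},\qquad
\nabla=-2y\,\partial_y .
\]
Then $\zeta_y=e_y/\ol{e_y}$, and $f\mapsto fe_y$ is unitary from $(\fH,\norm{\cdot}_y)$ onto $H^2$. For $f\in\fH$,
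\begin{gather}
fe_y=f(iy)e_y+\zeta_yD_yf,\qquad \norm{f}_y^2=\abs{f(iy)}^2+\norm{D_yf}^2,
\label{b1}\\
\bbP(\ol f\,\ol{e_y})=0,\qquad \bbP(\ol fe_y)=\ol{f(iy)}e_y .
\label{b2}
\end{gather}
For $f,g\in\fH$ define
\[
B_y^Y(f,g)=\frac1{2\pi i}\int_\bbR f\ol g\,\Bigl(\frac1{x-iy}-\frac1{x-iY}\Bigr)dx .
\]
This is the value of $\bbP_Y(f\ol g)$ at $iy$ minus its value at $iY$. Direct calculation gives
\begin{gather}
\nabla f(iy)=\jap{D_yf,e_y},\qquad
\nabla B_y^Y(f,g)=\int_\bbR f\ol g\,\ol{e_y}^2dx=\jap{D_yf,ge_y},
\label{b3}\\
2\Re B_y^Y(f,f)=\norm{f}_y^2-\norm{f}_Y^2 .
\label{b4}
\end{gather}

\subsection{Hankel operators and the flows $\Phi_Y$}
Fix $Y$, use the inner product $\jap{\cdot,\cdot}_Y$, and let $S$ be multiplication by $\zeta_Y$. For $u\in\fH$, consider the anti-linear operator $\Gamma f=\bbP_Y(u\ol f)$ on its maximal domain, which contains $H^\infty$. On the same domain, put $\wt\Gamma=\Gamma S=S^*\Gamma$. The following facts are proved in \cite[Sections 2, 3]{GP1}. For smooth data, (iii) is the formula of \cite{GG3}.

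\begin{theorem}[\cite{GP1}]\label{thm.b1}
\begin{enumerate}[\rm (i)]
\item
$\Gamma$ is closed and coincides with its anti-linear adjoint. In particular, $\jap{\Gamma f,g}_Y=\jap{\Gamma g,f}_Y$, the operator $\Gamma^2\geq0$ is self-adjoint, and $e^{-is\Gamma^2}\Gamma=\Gamma e^{is\Gamma^2}$. The same is true of $\wt\Gamma$, and $\wt\Gamma^2=\Gamma^2-\jap{\cdot,u}_Yu$.
\item
$\Gamma^2$ and $\wt\Gamma^2$ depend continuously on $u\in\fH$ in the strong resolvent sense.
\item
Put $p_s=e^{-is\Gamma^2}u$, $W(s)=e^{-is\Gamma^2}e^{is\wt\Gamma^2}$ and $\Sigma=SW(t)^*$. Then
\[
(\Phi_Y(t)u)(z)=\jap{(I-\zeta_Y(z)\Sigma^*)^{-1}p_t,1}_Y .
\]
\end{enumerate}
\end{theorem}

Multiplication by $e_Y$ carries $\wt\Gamma$ to the Hankel operator $H_uf=\bbP(u\ol f)$ in $H^2$, and it carries $\Gamma$ to $H_{\zeta_Yu}$. Hence (i) and (ii) apply to $H_u$ for all $u\in\fH$. Rational functions of $H^2$ lie in $\Dom H_u$, and $H_ue_y=D_yu$.

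\subsection{The space $X$}
We say that $\rho\in L^1([1,\infty),dy/y)$ \emph{dominates} $u$ if there is a locally absolutely continuous $c_0$ with
\begin{equation}
\norm{u-c_0(y)}_y^2+\abs{\nabla c_0(y)}\le\rho(y)\quad\text{for a.e. }y\geq1 .
\label{b5}
\end{equation}

\begin{lemma}\label{lma.b2}
\begin{enumerate}[\rm (i)]
\item
$\norm{u-c_0(R)}_R$ is at most $C$ times the expression in braces in \eqref{a3}. Consequently, for $u\in X$ and $y\geq1$, we have $\norm{u}_y\le C\norm{u}_X$ and $\norm{u-u(\infty)}_y\le C[u]_y\to0$ as $y\to\infty$.
\item
$X$ is complete. Every convergent sequence in $X$ has a subsequence dominated by a single $\rho$.
\item
If $u_n\to u$ in $\fH$ and $\sup_n[u_n]_R\to0$ as $R\to\infty$, then $u_n\to u$ in $X$.
\item
$H^2$ is dense in $\{u\in X:u(\infty)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $R\le y\le2R$ we have $\norm{u-c_0(R)}_R\le\sqrt2\,(\norm{u-c_0(y)}_y+\abs{c_0(y)-c_0(R)})$. Average in $y$, and note that $c_0$ has a limit at infinity.

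(ii) If $\sum\norm{f_n}_X<\infty$, choose a nearly optimal function in \eqref{a3} for each $f_n$. By (i) these functions can be summed. Hence $\sum f_n$ converges in $X$, and one $\rho$ dominates all $f_n$. For the second claim, take $f_n=u_n-u$ along a fast subsequence.

(iii) Let $R\geq2$. Extend a function $c_0$ from $[R,\infty)$ by zero on $[1,R/2]$ and linearly on $[R/2,R]$. Using (i), we get $\norm{f}_X\le C_R\norm{f}_\fH+C[f]_R$ with $C$ independent of $R$. So $(u_n)$ is a Cauchy sequence in $X$.

(iv) Let $\chi_n=(1-ix/n)^{-1}$. Then $\chi_nu\in H^2$ and $\chi_nu\to u$ in $\fH$. We have $\chi_n(iy)=n/(n+y)$ and $\norm{D_y\chi_n}^2=ny/(n+y)^2$. Testing \eqref{a3} with $c_0(y)\chi_n(iy)$, where $c_0(\infty)=0$, gives $[\chi_nu]_R\le C[u]_R$. Now use (iii).
\end{proof}

\section{An integral equation for the flows $\Phi_Y$}\label{sec.c}

\subsection{The formula}
Let $u\in\fH$ and $y,Y>0$, and let $p_s$ be as in Theorem~\ref{thm.b1}. Denote by $M$ the integral operator in $L^2(0,t)$ with the kernel
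\begin{equation}
M(s,\sigma)=B_y^Y(p_\sigma,p_s)+\1_{\{\sigma<s\}}\jap{p_\sigma,p_s}_Y .
\label{c1}
\end{equation}
When $I+iM$ is invertible, set
\begin{equation}
\phi=(I+iM)^{-1}M(\cdot,t),\qquad F=p_t-i\int_0^t\phi(s)p_s\,ds .
\label{c2}
\end{equation}
Let $\Theta_0$ be multiplication by $\zeta_y$ in $H^2$. Define $P,Q:L^2(0,t)\to H^2$ and $\Theta$ by
\begin{gather}
P\psi=\int_0^t\psi(s)D_y(\zeta_Yp_s)\,ds,\qquad Q\psi=\int_0^t\psi(s)\zeta_Yp_se_y\,ds,
\notag\\
\Theta^*=\Theta_0^*-iP(I+iM)^{-1}Q^* .
\label{c3}
\end{gather}

\begin{lemma}\label{lma.c1}
Assume that $I+iM$ is invertible, and let $u_t=\Phi_Y(t)u$.
\begin{enumerate}[\rm (i)]
\item
We have $u_t(iy)=F(iy)$ and $\norm{D_yu_t}\le\norm{D_yF}$.
\item
Let $y<Y$ and $h=D_y(\zeta_YF)$. Then $\Theta$ is an isometry, and $\Ker\Theta^*$ is spanned by a unit vector $q$ such that
\begin{equation}
D_y(\zeta_Yu_t)=\sum_{k\geq0}\jap{h,\Theta^kq}\,\zeta_y^ke_y .
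\label{c4}
\end{equation}
Moreover, for every rational $v\in H^2$,
\begin{equation}
\sum_{k\geq0}\abs{\jap{h,\Theta^kv}}^2\le\norm{uv}^2 .
\label{c5}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\zeta_Y(iy)\in(-1,1)$, $r'=\sqrt{1-r^2}$ and $Ug=e_Yg$. The identity $r'e_Y=(\zeta_Y-r)\ol{e_y}$ gives
\begin{equation}
r'US^*(I-rS^*)^{-1}g=D_yg,\quad r'U(I-rS^*)^{-1}g=D_y(\zeta_Yg),\quad r'U(I-rS)^{-1}1=e_y,
\label{c6}
\end{equation}
and
\begin{equation}
B_y^Y(g,p)=\jap{rS^*(I-rS^*)^{-1}g,p}_Y=\frac r{r'}\jap{Ug,\zeta_Ype_y}.
\label{c7}
\end{equation}

\emph{Step 1: the resolvent of $\Sigma^*$.}
By Theorem~\ref{thm.b1}(i), $W'(s)=-i\jap{W(s)\,\cdot\,,p_s}_Yp_s$. For $g\in\fH$, let $f=(I-r\Sigma^*)^{-1}g$ and $\psi(s)=\jap{W(s)rS^*f,p_s}_Y$. Then
\[
W(s)rS^*f=rS^*f-i\int_0^s\psi(\sigma)p_\sigma\,d\sigma .
\]
At $s=t$ the left side equals $f-g$, which gives the first identity below. Taking the inner product with $p_s$ and using \eqref{c7} gives the second:
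\begin{equation}
f=(I-rS^*)^{-1}\Bigl(g-i\int_0^t\psi(s)p_s\,ds\Bigr),\qquad
((I+iM)\psi)(s)=B_y^Y(g,p_s).
\label{c8}
\end{equation}
For $g=p_t$ we get $(I-r\Sigma^*)^{-1}p_t=(I-rS^*)^{-1}F$. Hence $u_t(iy)=F(iy)$.

\emph{Step 2: the inequality in \textup{(i)}.}
The vectors $\Sigma^k1$ are orthonormal, so $Vg=\sum_k\jap{g,\Sigma^k1}_Y\zeta_Y^k$ defines a contraction. It satisfies $V\Sigma^*=S^*V$, $V^*1=1$ and $Vp_t=u_t$. By \eqref{c6} and Step 1,
\[
D_yu_t=r'UV\Sigma^*(I-r\Sigma^*)^{-1}p_t=UVW(t)U^{-1}D_yF .
\]

\emph{Step 3: the operator $\Theta$.}
Let $\mu(w)=(w-r)/(1-rw)$. Then $\mu(\zeta_Y)=\zeta_y$ and $\mu(w)=-r^{-1}+r'^2r^{-1}(1-rw)^{-1}$. So \eqref{c6}--\eqref{c8} show that $\Theta=U\mu(\Sigma)U^{-1}$. This is an isometry, and $\Ker\Theta^*=U\Ker(\Sigma^*-r)$ is spanned by $q=r'U(I-r\Sigma)^{-1}1$. Furthermore,
\[
h=r'U(I-r\Sigma^*)^{-1}p_t,\qquad D_y(\zeta_Yu_t)=UVU^{-1}h,\qquad UV^*U^{-1}(\zeta_y^ke_y)=\Theta^kq .
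\]
This proves \eqref{c4}.

\emph{Step 4: proof of \eqref{c5}.}
The anti-linear operator $\calH=e^{-it\Gamma^2}\Gamma$ is symmetric and satisfies $\calH1=p_t$. On $\Dom\Gamma$ we have
\[
\calH\Sigma=e^{-it\Gamma^2}\wt\Gamma e^{-it\wt\Gamma^2}e^{it\Gamma^2}=W(t)S^*\Gamma e^{it\Gamma^2}=\Sigma^*\calH .
\]
The function $g=U^{-1}v$ is bounded, so $\jap{\Sigma^{*j}p_t,g}_Y=\jap{\calH g,\Sigma^j1}_Y$ for all $j\geq0$. Sum these identities with the Taylor coefficients of $r'\mu(w)^k/(1-rw)$, which are real. We obtain $\jap{h,\Theta^kv}=\jap{U\calH g,\Theta^kq}$. Since $\norm{U\calH g}\le\norm{uv}$, Bessel's inequality gives \eqref{c5}.
\end{proof}

\subsection{A compactness lemma}

\begin{lemma}\label{lma.c2}
Fix $y$. Let $Y_n\to\infty$ and $t_n\to t$, and let $u_n$ be bounded in $\fH$. Suppose that the corresponding functions $p^n$ converge to $p$ in $C([0,T];\fH)$, that the kernels $M_n$ converge uniformly to a kernel $M$, and that $I+iM$ is invertible in $L^2(0,t)$. Then the sequence $\Phi_{Y_n}(t_n)u_n$ is relatively compact in $\fH$. Its values at $iy$ converge to $F(iy)$, where $F$ is defined by \eqref{c2}.
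\end{lemma}

\begin{proof}
Extend all kernels by zero from $(0,t_n)$ to $(0,T)$. Since $\zeta_{Y_n}\to1$ boundedly, the operators $P_n,Q_n,M_n$ converge in the Hilbert--Schmidt norm. Thus $F_n\to F$ in $\fH$, $h_n\to h:=D_yF$, and $\Theta_n-\Theta_0$ converges in the trace norm. Let $\Theta=\lim\Theta_n$. The projections $\jap{\cdot,q_n}q_n=I-\Theta_n\Theta_n^*$ converge in norm. So, along a subsequence, $q_n$ tends to a unit vector $q$ spanning $\Ker\Theta^*$.

Apply Theorem~\ref{thm.A} to $\Theta$. Write $h=h'+h''$, where $h''$ is the projection of $h$ onto the closed span of the vectors $\Theta^kq$. Let $v\in H^2$ be rational. The numbers $\jap{h',\Theta^kv}$, $k\geq0$, are Fourier coefficients of a singular measure on $\bbT$. The numbers $\jap{h'',\Theta^kv}$ are Fourier coefficients of an $L^1$ function. By \eqref{c5} and Fatou's lemma, the sum of these two sequences is in $\ell^2$. The theorem of F.~and M.~Riesz forces the singular measure to vanish. So $\jap{h',v}=0$ for all rational $v$, and $h'=0$.

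The sequences $(\jap{h_n,\Theta_n^kq_n})_k$ converge termwise to a sequence of $\ell^2$ norm $\norm{h}$, and their norms are at most $\norm{h_n}\to\norm{h}$. Hence they converge in $\ell^2$. By \eqref{c4} and \eqref{b1}, $\zeta_{Y_n}\Phi_{Y_n}(t_n)u_n$ converges in $\fH$ along the subsequence, and then so does $\Phi_{Y_n}(t_n)u_n$.
\end{proof}

\section{A differential equation in the height}\label{sec.d}

\subsection{The coefficients}
Let $u\in\fH$ and $H=H_u$. For $\lambda>0$ and $s,s'\in[0,T]$ we have the standard bounds
\[
\Bigl|\int_0^s\alpha(\sigma)e^{i\sigma\lambda}d\sigma\Bigr|\le\frac{C\norm{\alpha}_{C^{1/2}}}{\sqrt\lambda},\qquad
\abs{e^{-is\lambda}-e^{-is'\lambda}}\le\sqrt{2\lambda\abs{s-s'}} .
\]
By the spectral theorem, the anti-linear operator $G_\alpha(s)=\int_0^s\alpha(\sigma)e^{-i(s-\sigma)H^2}H\,d\sigma$ extends to all of $H^2$, and
\begin{equation}
\norm{G_\alpha(s)}\le C\norm{\alpha}_{C^{1/2}},\qquad
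\norm{\jap{(e^{-isH^2}-I)f,g}}_{C^{1/2}}\le C\norm{f}\norm{Hg}.
\label{d1}
\end{equation}
Let $\calE=C^{1/2}\times C^0$. For $\xi=(\alpha,\kappa)\in\calE$ define
\begin{equation}
w=w[u,y,\xi]=(\delta+i\kappa)*\bigl(e^{-isH^2}D_yu\bigr)-iG_\alpha(s)(ue_y),
\label{d2}
\end{equation}
and put $\calA_y\xi=(\jap{w,e_y},\jap{w,ue_y})$. By the symmetry of $H$,
\begin{equation}
\jap{w,e_y}=\beta_0*(\delta+i\kappa)-i\beta_1*\alpha,
\label{d3}
\end{equation}
where
\[
\beta_0(s)=\jap{e^{-isH^2}D_yu,e_y},\qquad\beta_1(s)=\jap{e^{-isH^2}D_yu,ue_y}.
\]
Thus $\calA_y$ is a bounded affine map of $\calE$.

\begin{lemma}\label{lma.d1}
The quantities $\beta_0\in C^{1/2}$, $w\in C([0,T];H^2)$ and $\calA_y\xi\in\calE$ depend continuously on $(u,y,\xi)\in\fH\times(0,\infty)\times\calE$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm.b1}(ii), $e^{-isH^2}$ is strongly continuous in $u$, uniformly in $s\in[0,T]$. The operator $G_\alpha(s)$ is strongly continuous in $(u,\alpha)$ in the same sense: this is clear on rational functions, and \eqref{d1} applies. This settles $w$, and $\beta_1$ as an element of $C^0$.

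For $\beta_0$, take a continuous compactly supported $\chi$ and split $D_yu$ into $\chi(H^2)D_yu$ and a remainder. The contribution of the first part is continuous in $(u,y)$ with values in $C^1[0,T]$. For a suitable $\chi$, the remainder is as small as we wish near a given $(u,y)$. By \eqref{d1} its contribution is then small in $C^{1/2}$. Finally, use \eqref{d3}.
\end{proof}

\subsection{The equation}

\begin{lemma}\label{lma.d2}
Let $u\in\fH$, fix $Y$, and define $\xi(y)=(\alpha,\kappa)$ by
\[
\alpha(s)=p_s(iy),\qquad\kappa(s)=B_y^Y(p_s,u).
\]
Then, for all $y>0$, we have $\xi(y)\in\calE$, $D_yp=w[u,y,\xi(y)]$ and
\begin{equation}
\nabla\xi=\calA_y\xi .
\label{d4}
\end{equation}
At $y=Y$ we have $\kappa=0$, and $\alpha$ is the function $\beta_0$ of the symbol $\zeta_Yu$.
\end{lemma}

\begin{proof}
The last claim holds because $e_Yp_s=e^{-isH_{\zeta_Yu}^2}(ue_Y)$ and $ue_Y=D_Y(\zeta_Yu)$.

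Assume first that $u$ is bounded, and let $v_s=\Gamma p_s$. Then
\begin{equation}
u\ol{p_s}=v_s+\ol{k_s},\qquad u\ol{v_s}=i\partial_sp_s+\ol{l_s},
\label{d5}
\end{equation}
where $k_s,l_s\in\fH$ vanish at $iY$, and $k_s(iy)=\kappa(s)$. By \eqref{b2},
\[
HD_yp_s=\bbP\bigl(u(\ol{p_s}-\ol\alpha)e_y\bigr)=(v_s+\ol\kappa-\ol\alpha u)e_y,\qquad
i\partial_sD_yp_s=H(v_se_y).
\]
Therefore
\[
i\partial_sD_yp_s=H^2D_yp_s+\alpha H(ue_y)-\kappa D_yu .
\]
Duhamel's formula gives $D_yp=w$, and \eqref{d4} follows from \eqref{b3}.

Now approximate a general $u$ in $\fH$ by bounded functions. Then $p$ converges in $C([0,T];\fH)$. By Lemma~\ref{lma.d1}, the values $\xi(Y)$ converge in $\calE$, and the maps $\calA_y$ converge strongly with locally uniform bounds. So the solutions of \eqref{d4} converge in $\calE$, and all the identities pass to the limit.
\end{proof}

\section{The flow on $X$}\label{sec.e}

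\subsection{Estimates uniform in $Y$}

\begin{lemma}\label{lma.e1}
Let $\rho$ dominate $u$ as in \eqref{b5}, and put $a(y)=\norm{u-c_0(y)}_y$. There are $R$ and $C$ such that the following holds for all $y,y',Y\geq R$ and $t\in[0,T]$.
\begin{enumerate}[\rm (i)]
\item
The solution map $\calT(y,y'):\xi(y')\mapsto\xi(y)$ of \eqref{d4} has Lipschitz constant at most $C$.
\item
For the solution of Lemma~\ref{lma.d2}, uniformly in $Y$,
\[
\norm{\xi(y)-\xi(y')}_\calE+\sup_{s,\sigma}\abs{B_y^{y'}(p_\sigma,p_s)}\to0\quad\text{as }y,y'\to\infty .
\]
\item
$\norm{(I+iM)^{-1}}\le C$, and there is a locally absolutely continuous $\wt c$ with
\[
\norm{\Phi_Y(t)u-\wt c(y)}_y\le Ca(y),\qquad\abs{\nabla\wt c(y)}\le C\rho(y).
\]
\end{enumerate}
The constants, and the rate in \textup{(ii)}, depend only on $T$, $\rho$ and a bound for $\norm{u}_X$.
\end{lemma}

\begin{proof}
Put $c=u(iy)$, $c_1=c-c_0$ and $d=D_yu$. By \eqref{b1} and \eqref{b3}, each of $\abs{c_1}$, $\norm{d}$, $\abs{\nabla c}$ is at most $a$. By Lemma~\ref{lma.b2}(i), $c$ is bounded and $a(y)\to0$ at a rate controlled by $\rho$.

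\emph{Step 1: change of unknowns.}
Let $\xi=(\alpha,\kappa)$ be any solution of \eqref{d4}, and put $\gamma=\kappa-\ol c\alpha$. In this step, $O(\cdot)$ includes a factor $1+\norm{\xi(y)}_\calE$. Since $ue_y=ce_y+\zeta_yd$, we have
\begin{equation}
w=(\delta+i\gamma)*\bigl(e^{-isH^2}d\bigr)-iG_\alpha(s)(\zeta_yd)=O(a).
\label{e1}
\end{equation}
By \eqref{d1}, $\norm{\beta_0-\nabla c}_{C^{1/2}}\le Ca^2$. Also $\abs{\beta_1-\ol c\beta_0}\le a^2$. Hence, in $C^{1/2}$ and $C^0$ respectively,
\[
\nabla\alpha=(1+i\1*\gamma)\nabla c+O(a^2),\qquad
\nabla\gamma=\jap{w,\zeta_yd}-\alpha\ol{\nabla c}=-\alpha\ol{\nabla c}+O(a^2).
\]
In particular, both derivatives are $O(a)$. Set
\[
\alpha_0=\alpha-c_1(1+i\1*\gamma),\qquad\gamma_0=\gamma+\ol{c_1}\alpha .
\]
In the derivatives of these functions the terms with $\nabla c_1$ cancel, and so
\begin{equation}
\nabla\alpha_0,\ \nabla\gamma_0=O(\abs{\nabla c_0}+a^2)=O(\rho).
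\label{e2}
\end{equation}
For $y\geq R$ the number $c_1$ is small, so $1+\norm{\xi}_\calE\asymp1+\norm{(\alpha_0,\gamma_0)}_\calE$. Gronwall's inequality gives $\norm{\calT(y,y')\xi}_\calE\le C(1+\norm{\xi}_\calE)$. As $\calT$ is affine, this proves (i).

\emph{Step 2: the kernel.}
Now let $\xi$ be the solution of Lemma~\ref{lma.d2}. It is bounded at $y=Y$ by \eqref{d1}, hence for all $y\geq R$. The first half of (ii) follows from \eqref{e2}. Put $\alpha_1=\alpha-\alpha_0=O(a)$ and $B(s,\sigma)=B_y^Y(p_\sigma,p_s)$. By \eqref{b3}, \eqref{b1} and \eqref{e1},
\[
\nabla B=\ol{\alpha(s)}\,\nabla\alpha(\sigma)+O(a^2)=\nabla\bigl(\ol{\alpha_0(s)}\alpha_1(\sigma)\bigr)+O(\rho).
\]
So $B_0=B-\ol{\alpha_0(s)}\alpha_1(\sigma)$ satisfies $B-B_0=O(a)$ and $\nabla B_0=O(\rho)$, uniformly in $s,\sigma$. This completes the proof of (ii).

\emph{Step 3: the solution.}
The second term in \eqref{c1} is a Volterra kernel which is bounded by $\norm{u}_Y^2$ and independent of $y$. Since $B=0$ at $y=Y$, the kernels $B$ and $B_0$ are small if $R$ is large. Therefore $(I+iM)^{-1}$ is uniformly bounded.

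Formula \eqref{c2} expresses $F(iy)$ as a function $\calF(\alpha,B)$. This function does not depend on $y$, and it is Lipschitz in the uniform norms for bounded $\alpha$ and small $B$. Put $\wt c=\calF(\alpha_0,B_0)$. Then $F(iy)-\wt c=O(a)$ and $\nabla\wt c=O(\rho)$. Finally, $\norm{D_yF}\le Ca$ by \eqref{e1}. Now (iii) follows from Lemma~\ref{lma.c1}(i) and \eqref{b1}.
\end{proof}

\subsection{The limit $Y\to\infty$}

\begin{theorem}\label{thm.e2}
Let $u_n\to u$ in $X$, $t_n\to t$ and $Y_n\to\infty$. Then $\Phi_{Y_n}(t_n)u_n$ converges in $X$ to a limit $\Phi(t)u$ which depends only on $t$ and $u$. The functions $p^n$ converge to a limit $p$ in $C([0,T];\fH)$. For all large $y$,
\begin{equation}
\boxed{(\Phi(t)u)(iy)=p_t(iy)-i\int_0^t\bigl[(I+iM)^{-1}M(\cdot,t)\bigr](s)\,p_s(iy)\,ds,}
\label{e3}
\end{equation}
where
\[
M(s,\sigma)=\lim_{Y\to\infty}B_y^Y(p_\sigma,p_s)+\1_{\{\sigma<s\}}\abs{u(\infty)}^2e^{i(s-\sigma)\abs{u(\infty)}^2}.
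\]
\end{theorem}

\begin{proof}
The limit found below depends only on $t$ and $u$. So we may pass to a subsequence and assume that one $\rho$ dominates all $u_n$.

By Lemma~\ref{lma.b2}(i), $u_n(Y_n\,\cdot)$ tends to the constant $u(\infty)$ in $\fH$. Put $\alpha_\infty(s)=e^{-is\abs{u(\infty)}^2}u(\infty)$. After a dilation, Theorem~\ref{thm.b1}(ii) and Lemma~\ref{lma.d1} give
\[
\sup_s\norm{p^n_s-\alpha_\infty(s)}_{Y_n}\to0,\qquad\xi_n(Y_n)\to\xi_\infty:=(\alpha_\infty,0)\ \text{ in }\calE .
\]
Fix $y\geq R$, and let $\calT$ be the solution map for $u$. By Lemmas~\ref{lma.d1} and~\ref{lma.e1}(i),
\[
\limsup_n\norm{\xi_n(y)-\calT(y,y')\xi_\infty}_\calE\le C\limsup_n\norm{\xi_n(y')-\xi_\infty}_\calE .
\]
By Lemma~\ref{lma.e1}(ii), the right side tends to zero as $y'\to\infty$. Hence $\xi_n(y)$ converges, and its limit is $\lim_{y'\to\infty}\calT(y,y')\xi_\infty$. Lemmas~\ref{lma.d1} and~\ref{lma.d2} now show that $p^n$ converges in $C([0,T];\fH)$.

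Write $B_y^{Y_n}=B_y^{y'}+B_{y'}^{Y_n}$ and use Lemma~\ref{lma.e1}(ii) again. We find that $M_n\to M$ uniformly. By Lemma~\ref{lma.e1}(iii), $I+iM$ is invertible. By Lemma~\ref{lma.c2}, the sequence $\Phi_{Y_n}(t_n)u_n$ is relatively compact in $\fH$, and every limit point satisfies \eqref{e3} for all $y\geq R$. Thus it converges in $\fH$. Lemmas~\ref{lma.e1}(iii) and~\ref{lma.b2}(iii) upgrade this to convergence in $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.a1}}\label{sec.e3}
\emph{Step 1: continuity and the group law.}
Let $(t_n,u_n)\to(t,u)$. Choose $Y_n\geq n$ with $\norm{\Phi_{Y_n}(t_n)u_n-\Phi(t_n)u_n}_X\le1/n$. Theorem~\ref{thm.e2} then gives (i). The same theorem allows us to let $Y\to\infty$ in $\Phi_Y(t+s)u=\Phi_Y(t)\Phi_Y(s)u$.

\emph{Step 2: agreement with the flow on $H^2$.}
Let $u\in H^2$. Both $\zeta_Y$ and $\sqrt{\pi Y}e_Y$ tend to $1$ boundedly. So the identity $e_Yp_s=e^{-isH^2_{\zeta_Yu}}(ue_Y)$ becomes $p_s=e^{-isH_u^2}u$ in the limit. The explicit formula of \cite{GP2} gives the value of the flow at $z$ as
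\[
\frac1{2\pi i}I_+\bigl[(A^*+L-z)^{-1}p_t\bigr],\qquad L=\frac1{2\pi}\int_0^t\jap{\cdot,p_s}p_s\,ds .
\]
Here $(A^*-z)^{-1}g=(g-g(z))/(x-z)$ and $I_+[(A^*-z)^{-1}g]=2\pi i\,g(z)$.

Take $z=iy$ and $f=(A^*-z)^{-1}F$, with $F$ and $\phi$ as in \eqref{c2}. Then $\jap{f,p_s}=2\pi iB_y^\infty(F,p_s)=2\pi i\phi(s)$. Hence $(A^*+L-z)f=p_t$. So the value above is $F(iy)$, in agreement with \eqref{e3}.

\emph{Step 3: proof of \textup{(ii)}.}
By Lemma~\ref{lma.e1}(ii), $p_t(iy)\to\alpha_\infty(t)$ and $M(\cdot,t)\to0$ as $y\to\infty$. Now use \eqref{e3} and Lemma~\ref{lma.b2}(iv).

\emph{Step 4: proof of \textup{(iii)}.}
Let $u_n\to u$ in $H^2_\theta$. Along a subsequence, the bounded function $a_*(y)=\sup_n\norm{u_n}_y$ belongs to $L^2(y^{-\theta}dy)$. Apply Lemma~\ref{lma.e1}(iii) to $u_n$ with $c_0=0$ and $\rho=a_*^2$. We have $\abs{\wt c(Y)}\le C\norm{u_n}_Y$, so letting $Y\to\infty$ gives
\[
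\norm{\Phi(t)u_n}_y\le Ca_*(y)+C\int_y^\infty a_*(\eta)^2\,\frac{d\eta}\eta,\qquad y\geq R .
\]
Since $\theta<1$, the right side belongs to $L^2(y^{-\theta}dy)$ by Hardy's inequality. Now (iii) follows from (i), \eqref{a2} and dominated convergence.

\emph{Step 5: proof of \textup{(iv)}.}
The space $H^2\cap H^4$ is dense in $H^4$, and $E$ is conserved there by \cite{GP2}. Fatou's lemma gives $E(\Phi(t)u)\le E(u)$ on $H^4$, and the group law gives equality. Continuity in $H^4$ follows from weak convergence and convergence of the norms. \qed

\section{Mean square decay}\label{sec.f}

\subsection{Weak solutions}
By \eqref{b2}, the equation for a weak solution can be written as
\begin{equation}
i\partial_tD_yu=\bbP(\abs{u}^2u\,\ol{e_y}),\qquad y>0 .
\label{f1}
\end{equation}

\begin{lemma}\label{lma.f1}
If $u_0\in X\cap H^\infty$, then $u(t)=\Phi(t)u_0$ is a weak solution on every interval $[0,T]$, and $\norm{H_{u(t)}}\le\norm{u_0}_{L^\infty}$.
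\end{lemma}

\begin{proof}
For data smooth in the variable $\zeta_Y$, the flow $\Phi_Y$ satisfies \eqref{f1}. It preserves $\norm{H_u}=\norm{\wt\Gamma}$ by the second Lax pair of \cite{GG2}. Approximate $u_0$ by such data without increasing the uniform norm, and then let $Y\to\infty$. The bound on $H_{u(t)}$ survives both limits. By \eqref{A1}, both limits hold in $L^6(\abs{e_y}^2dx)$, so the integrated form of \eqref{f1} survives too. Lemma~\ref{lma.b2}(i) completes the proof of \eqref{a4}.
\end{proof}

\begin{lemma}\label{lma.f2}
Let $u$ be a weak solution such that $\abs{u_0}$ is even. Put $c(t,y)=u(t,iy)$ and $a(y)=\norm{u_0}_y$. Then, for $t\le\min(T,1)$ and $Y>1$,
\begin{multline}
\bigl|c(t,1)-c(t,Y)+itB_1^Y(u_0^2,u_0)\bigr|\le Ct^2\int_1^Ya^2\,\frac{dy}y\\
+C\int_1^Y\bigl(a^3+\abs{c(0,y)}+\abs{\nabla c(0,y)}\bigr)\frac{dy}y+C\sup_{y\geq1}a^2,
\label{f2}
\end{multline}
where $C$ depends only on the bound in \eqref{a4}.
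\end{lemma}

\begin{proof}
Fix $y\geq1$ and write $u=c+f$. By \eqref{f1} and \eqref{b2},
\[
i\partial_t(f\ol{e_y})=\bbP\bigl((2\abs{c}^2f+\ol cf^2+2c\abs{f}^2+\abs{f}^2f)\,\ol{e_y}\bigr).
\]
By \eqref{A1}, $\norm{\partial_tf}_y\le C\norm{f}_y$. Hence $\norm{f(t)}_y\le Ca$ and $\norm{f(t)-f(0)}_y\le Cta$. Take the inner product with $e_y$ and note that $\int(D_yu)^2dx=0$. This gives
\[
i\partial_t\nabla c=2\abs{c}^2\nabla c+2cq_2+q_3,\qquad
q_2=\int\abs{f}^2\ol{e_y}^2dx,\quad q_3=\int\abs{f}^2f\,\ol{e_y}^2dx .
\]
By \eqref{A1} again, $\abs{q_j}\le Ca^2$ and $\abs{q_j(t)-q_j(0)}\le Cta^2$. It follows that $\abs{\nabla c(t)}\le\abs{\nabla c(0)}+Cta^2$, and then that
\[
i\partial_t\nabla c=2c\int\abs{u_0}^2\ol{e_y}^2dx+\nabla B_y^Y(u_0^2,u_0)+O\bigl(ta^2+\abs{c(0,y)}+\abs{\nabla c(0,y)}\bigr).
\]
Since $\abs{u_0}$ is even, the integral here is real. By \eqref{b3} and \eqref{b4} it equals $\frac12\nabla(a^2)$. Integrate in time, and over $[1,Y]$ against $dy/2y$. In the term $c\nabla(a^2)$, integrate by parts and use $\abs{\nabla c}\le Ca$. This gives \eqref{f2}.
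\end{proof}

\subsection{Proof of Theorem~\ref{thm.a2}}
\emph{Step 1: \textup{(a)} implies \textup{(b)} and \textup{(c)}.}
For $u\in\calK_N$, integration by parts gives
\[
\norm{u}_y^2\le\rho(y):=\frac2\pi\int_0^\infty\frac{yR\,N(\max(R,1))}{(R^2+y^2)^2}\,dR .
\]
By (a), $\rho\in L^1([1,\infty),dy/y)$. So $\calK_N\subset X$, and by Lemma~\ref{lma.b2}(iii) the topologies of $\fH$ and $X$ agree on $\calK_N$. Apply Theorem~\ref{thm.a1} and Lemma~\ref{lma.f1}.

\emph{Step 2: construction of the data.}
From now on assume that (a) fails. Then $\Delta_j=N(2^j)-N(2^{j-1})$ satisfies $\sum_{j\geq1}2^{-j}\Delta_j=\infty$. Choose $\eps_j\in(0,1]$ tending to zero so slowly that $n_j=\lfloor\eps_j\min(\Delta_j,2^j)\rfloor$ satisfies $\sum2^{-j}n_j=\infty$. Enumerate the points $2^{j+1}+2^jk/n_j$, $0\le k<n_j$, as $x_1<x_2<\dots$. Then
\[
x_{k+1}-x_k\to\infty,\qquad\#\{k:x_k\le2R\}\le N(R),\qquad L(Y):=\sum_{x_k\le Y}\frac1{x_k}\to\infty .
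\]
Let $\psi$ be a Schwartz function whose Fourier transform is positive on $(1,4)$ and zero elsewhere. Then $\psi(-x)=\ol{\psi(x)}$ and $J:=\int\abs{\psi}^2\psi\,dx>0$. Put
\begin{equation}
u_0(x)=\sum_k\bigl(\psi(x-x_k)-\psi(x+x_k)\bigr).
\label{f3}
\end{equation}
This function lies in $e^{ix}H^\infty$, all its derivatives are bounded, and $\abs{u_0}$ is even.

The majorant $\Psi=\sum_{k,\pm}\abs{\psi(\cdot\pm x_k)}$ is bounded. It satisfies $\int_{-R}^R\Psi^2dx\le C(1+N(R))$ and $\norm{\Psi}_y\to0$ as $y\to\infty$. After multiplying $\psi$ by a small constant, $u_0$ and all subsums of \eqref{f3} belong to $\calK_N$.

\emph{Step 3: \textup{(c)} fails.}
Suppose that $u_0$ is the initial value of a weak solution. As $u_0$ is bounded and the gaps tend to infinity, for $Y\to\infty$ we have
\[
B_1^Y(u_0^2,u_0)=\frac1{2\pi i}\int_{1<\abs{x}<Y}\abs{u_0}^2u_0\,\frac{dx}x+O(1)=\frac{J+o(1)}{\pi i}L(Y)
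\]
and $\int_1^Ya^2dy/y\le C(1+L(Y))$. Also $a(y)\to0$ and $\abs{c(0,y)}+\abs{\nabla c(0,y)}\le Ce^{-y/2}$. So \eqref{f2} gives
\[
\abs{c(t,1)-c(t,Y)}\geq\bigl(tJ/\pi-Ct^2-o(1)\bigr)L(Y).
\]
For small $t>0$ this contradicts \eqref{a4}.

\emph{Step 4: \textup{(b)} fails.}
Fix a small $L_0>0$. Choose finite intervals of indices $I_n$ with $\min I_n\to\infty$ and $\sum_{k\in I_n}1/x_k\to L_0$. Let $u_n\in\calK_N\cap H^2$ be the part of \eqref{f3} with $k\in I_n$. Then $\sup_{y\geq1}\norm{u_n}_y\to0$, and $\norm{u_n}_{H^2_1}^2\le CL_0$ for large $n$.

By Theorem~\ref{thm.a1}(i) at $u=0$ and Lemma~\ref{lma.f1}, the solutions $\Phi(t)u_n$ satisfy \eqref{a4} on $[0,1]$, uniformly in large $n$ and small $L_0$. Let $Y\to\infty$ and then $n\to\infty$ in \eqref{f2}. Its second line tends to zero, and we obtain
\[
\limsup_n\,\abs{(\Phi(t)u_n)(i)+tJL_0/\pi}\le Ct^2L_0 .
\]
So, for all small $t>0$, the sequence $\Phi(t)u_n$ does not tend to zero in $\fH$, although $u_n$ does. \qed

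\begin{remark}\label{rmk.f3}
In Step 4 we have $\norm{D_1\Phi(t)u_n}\le C\norm{u_n}_\fH\to0$. Thus a subsequence of $\Phi(t)u_n$ converges in $\fH$ to a non-zero constant. Such a constant is not in $H^2_1$, so $\Phi(t)$ is unbounded on every ball of $H^2_1$ centred at zero. For $\theta>1$ we have $u_n\to0$ in $H^2_\theta$. Hence Theorem~\ref{thm.a1}(iii) fails for all $\theta\geq1$.
\end{remark}

\section{Pointwise decay}\label{sec.g}

Outside $X$, the estimates of Section~\ref{sec.e} for $p$ are no longer available. We remove a scalar convolution factor from $p$ which does not affect the solution. Throughout this section $u\in H^\infty$ and $y\le Y$. We use the notation of Section~\ref{sec.d} and put $c=u(iy)$.

\subsection{Renormalisation}
The element $Z=\delta+i\kappa$ is invertible for the convolution on $[0,T]$. Put
\[
m=Z^{-1}*\alpha,\qquad\wt p=Z^{-1}*p .
\]
By \eqref{d2}, $\wt p$ is determined by $u$ and $m$:
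\begin{equation}
\wt p_s(iy)=m(s),\qquad D_y\wt p=w[u,y,(m,0)].
\label{g1}
\end{equation}
Define
\begin{multline}
\wt M(s,\sigma)=\1_{\{\sigma<s\}}\jap{u,\wt p_{s-\sigma}}_y\\
+\int_0^{\min(s,\sigma)}\Bigl(\ol{m'(s-\tau)}-i\jap{\abs{u}^2,\wt p_{s-\tau}}_y\Bigr)m(\sigma-\tau)\,d\tau .
\label{g2}
\end{multline}

\begin{lemma}\label{lma.g1}
The operator $I+iM$ is invertible if and only if $I+i\wt M$ is. The function $F$ in \eqref{c2} and the operator $\Theta$ in \eqref{c3} do not change when $(p,M)$ is replaced by $(\wt p,\wt M)$. Consequently, Lemma~\ref{lma.c2} holds with $(\wt p^n,\wt M_n)$ in place of $(p^n,M_n)$.
\end{lemma}

\begin{proof}
\emph{Step 1: factorisation.}
From \eqref{d5} we get $i(\partial_\sigma p_\sigma)\ol{p_s}=v_s\ol{v_\sigma}+\ol{k_sv_\sigma-l_\sigma p_s}$. Therefore
\[
(\partial_s+\partial_\sigma)(p_\sigma\ol{p_s})=i(k_\sigma v_s-l_sp_\sigma)-i\,\ol{(k_sv_\sigma-l_\sigma p_s)} .
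\]
Write $\mathsf v(s)=v_s(iy)$ and $\mathsf l(s)=l_s(iy)$. The second term of \eqref{c1} depends only on $s-\sigma$, so
\[
(\partial_s+\partial_\sigma)M=i\bigl(\mathsf v(s)\kappa(\sigma)-\mathsf l(s)\alpha(\sigma)\bigr),\qquad M(0,\sigma)=\kappa(\sigma),\quad M(s,0)=\mathsf v(s).
\]
Let $[f]$ denote convolution with $f$ on $[0,t]$, and $[f]^\top$ its transpose. Integrating along the lines $s-\sigma=\mathrm{const}$, we obtain the identity of kernels
\[
I+iM=[\delta+i\mathsf v][Z]^\top+[\mathsf l][\alpha]^\top .
\]

\emph{Step 2: removing $Z$.}
Integrate \eqref{d5} against $\abs{e_y}^2$, and integrate its first identity against $\ol u\abs{e_y}^2$. This gives
\[
\mathsf v=\jap{u,p}_y-\ol\kappa,\qquad\mathsf l=\jap{\abs{u}^2,p}_y-\ol{c\kappa}+i\ol{\alpha'} .
\]
Since $m(0)=c$, we have $\alpha'=Z*m'+ic\kappa$. Thus
\[
\delta+i\mathsf v=\ol Z*(\delta+i\jap{u,\wt p}_y),\qquad\mathsf l=\ol Z*(\jap{\abs{u}^2,\wt p}_y+i\ol{m'}),
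\]
and so $I+iM=[\ol Z](I+i\wt M)[Z]^\top$.

\emph{Step 3: conclusion.}
We have $P=\wt P[Z]^\top$ and $Q^*=[\ol Z]\wt Q^*$, so $\Theta$ is unchanged. Formula \eqref{c2} says that $F=\int p_s\,d\mu(s)$, where the measure $\mu=\delta_t-i\phi\,ds$ solves $(I+iM)\mu=\delta_t$ on $[0,t]$. Put $\wt\mu=[Z]^\top\mu$. Then $F=\int\wt p_s\,d\wt\mu(s)$. Since $[\ol Z]\delta_t=\delta_t$, we also have $(I+i\wt M)\wt\mu=\delta_t$.
\end{proof}

\subsection{A Riccati equation}
Put $\beta_2(s)=\jap{e^{-isH^2}H(ue_y),ue_y}$. Equation \eqref{d4} reads $\nabla\alpha=\beta_0*Z-i\beta_1*\alpha$ and $\nabla Z=i\beta_1*Z+\beta_2*\alpha$. Hence
\[
\nabla m=\beta_0-2i\beta_1*m-\beta_2*m*m .
\]
Let $g=m'$, so that $m=c+\1*g$. Differentiating in $s$, we find
\begin{gather*}
\nabla g=-2i\beta_1(0)\,\1*g+\calN,\\
\calN=\beta_0'-2ic\beta_1(0)-2i\beta_1'*m-\beta_2*m*(c\delta+g).
\end{gather*}
Here $\beta_1(0)=\int\abs{u}^2\ol{e_y}^2dx$ and $\beta_0'(0)=-i\int\ol u(u-c)^2\ol{e_y}^2dx$. In particular, $\calN(0)=-i\int\abs{u}^2u\,\ol{e_y}^2dx$.

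Suppose that $a(y)$ is a bounded function with $\norm{u^2}_y\le Ca(y)^2$. Then
\[
\abs{c}+\norm{ue_y}+\norm{He_y}\le Ca,\qquad\norm{H^2e_y}+\norm{H(ue_y)}\le Ca^2 .
\]
Using \eqref{d1} for $\beta_0'=-i\jap{e^{-isH^2}He_y,H^2e_y}$, we get $\abs{\beta_0'-\beta_0'(0)}+\abs{\beta_1'}\le Ca^4$ and $\abs{\beta_2}\le Ca^3$. So, on the ball $\norm{g}_{L^1}\le1$, the map $g\mapsto\calN$ from $L^1$ to $C^0$ has size and Lipschitz constant at most $Ca^3$, and
\begin{equation}
\Bigl|\calN+i\int\abs{u}^2u\,\ol{e_y}^2dx\Bigr|\le Ca^3(a+\norm{g}_{L^1}).
\label{g3}
\end{equation}
At $y=Y$ we have $g(s)=-i\jap{p_s,\Gamma u}_Y=O(a(Y)^3)$. By \eqref{b3}, variation of constants gives
\begin{equation}
g(y)=\calG_{b(y,Y)}*g(Y)+\int_y^Y\calG_{b(y,\eta)}*\calN(\eta)\,\frac{d\eta}{2\eta},\qquad b(y,\eta)=-2iB_y^\eta(u,u).
\label{g4}
\end{equation}
The arguments of $g$ and $\calN$ in \eqref{g4} indicate the height, and
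\[
\calG_b=\delta+\sum_{k\geq1}\frac{b^ks^{k-1}}{k!\,(k-1)!}
\]
is the convolution exponential of $b\1$. Its total variation on $[0,T]$ is at most $\exp(2\sqrt{\abs{b}T})$. For $b\geq0$ it is a positive measure and $(\calG_b*\1)(s)=I_0(2\sqrt{bs})$, where $I_0$ is the modified Bessel function.

Finally, \eqref{g1} gives $\norm{\wt p_s}_y\le C(a+\norm{g}_{L^1})$. By \eqref{g2},
\[
\sup_\sigma\int_0^T\abs{\wt M(s,\sigma)}\,ds\le C(a+\norm{g}_{L^1})^2 .
\]
When this is small, $I+i\wt M$ is invertible in $L^1(0,t)$, and also in $L^2(0,t)$ because its kernel $\wt M$ is bounded. Lemmas~\ref{lma.g1} and~\ref{lma.c1}(i) then give
\begin{equation}
\abs{(\Phi_Y(t)u)(iy)-m(t)}\le C(a+\norm{g}_{L^1})^3 .
\label{g5}
\end{equation}

\subsection{Proof of Theorem~\ref{thm.a3}(i)}
Put $\ell(y)=(\log\log y/\log y)^{1/2}$ for $y\geq16$. This function decreases, while $y^{1/20}\ell(y)$ increases. So for $u\in\calB_\omega$ we may take $a=\ell$.

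By \eqref{b4}, $\Im b$ is bounded. Next,
\[
\Re b(y,\eta)=\frac1\pi\int_0^\infty\bigl(\abs{u(-x)}^2-\abs{u(x)}^2\bigr)\Bigl(\frac x{x^2+y^2}-\frac x{x^2+\eta^2}\Bigr)dx ,
\]
and the first factor has modulus at most $\max_\pm\omega(\pm x)^2$. Hence, uniformly in $u\in\calB_\omega$ and $16\le y\le\eta$,
\[
\abs{b(y,\eta)}\le\frac{\Lambda+o(1)}{2\pi}(\log\log\eta)^2,\qquad\eta\to\infty .
\]
The hypothesis says that $\sqrt{2\Lambda T/\pi}<1/2$. So the total variation of $\calG_{b(y,\eta)}$ is at most $C(\log\eta)^\vartheta$ for some $\vartheta<1/2$. The function $\rho(\eta)=C\ell(\eta)^3(\log\eta)^\vartheta$ tends to zero and is integrable against $d\eta/\eta$. A continuity argument in \eqref{g4} gives, for some $R$,
\begin{equation}
\norm{g(y)}_{C^0}\le\rho(Y)+\int_y^\infty\rho(\eta)\,\frac{d\eta}\eta,\qquad R\le y\le Y .
\label{g6}
\end{equation}

Now let $u_n\to u$ in $\calB_\omega$, $t_n\to t$ and $Y_n\to\infty$. The operators $H_{u_n}$ are uniformly bounded and converge strongly. So the coefficients in \eqref{g4} converge for fixed $y$ and $\eta$. By Fatou's lemma, the bounded function $\Delta(y)=\limsup_{n,n'\to\infty}\norm{g_n(y)-g_{n'}(y)}_{C^0}$ satisfies
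\[
\Delta(y)\le\int_y^\infty\rho(\eta)\Delta(\eta)\,\frac{d\eta}\eta ,
\]
and therefore vanishes. Thus $m_n$ converges in $C^1[0,T]$ for every $y\geq R$.

By \eqref{g1}, \eqref{g2} and Lemma~\ref{lma.d1}, $\wt p^n$ and $\wt M_n$ converge. By \eqref{g6}, the limit of $\wt M_n$ is small for all large $y$. Lemmas~\ref{lma.g1} and~\ref{lma.c2} show that $\Phi_{Y_n}(t_n)u_n$ converges in $\fH$. Interlacing two sequences, we see that the limit depends only on $(t,u)$. It is continuous by the argument of Step~1 in Section~\ref{sec.e3}, and it equals $\Phi(t)u$ for $u\in H^2$. \qed

\subsection{Proof of Theorem~\ref{thm.a3}(ii)}
By time reversal we may take $t=T$. Choose $\Lambda'<\infty$ and $\eps>0$ with $\Lambda'T>\pi/8$ and $(1+\eps)^2\Lambda'<\Lambda$.

\emph{Step 1: the data.}
Let $\varphi\geq0$ be a Schwartz function with integral one and spectrum in $[-\frac14,\frac14]$. For $x_0\geq16$ and $0<\nu\le\frac1{20}$, put
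\[
a(y)=\sqrt{\Lambda'}\,\ell(y)y^{-\nu},\qquad A(x)=\int_0^\infty\varphi(x+x')\,a(x_0+x')\,dx',
\]
and $u(x)=A(x)(e^{ix}+\eps e^{2ix})$. Then $u\in H^\infty\cap H^2_1$ and $A(x)\le(1+C/x_0)\,a(x_0+\abs{x})$. If $x_0$ is large, it follows that
\begin{equation}
\abs{u(\lambda x)}\le\min\bigl(\omega(x),C\ell(x_0)\bigr)\quad\text{for all }\lambda\geq1,\ x\in\bbR .
\label{g7}
\end{equation}
Also $A(yx)/a(y)\le C\max(1,\abs{x}^{-1/10})$. Hence $\norm{u^2}_y\le Ca(y)^2$, and the constants in \eqref{g3} and \eqref{g5} do not depend on $x_0$ or $\nu$.

Fix $x_0$ and let $(y,\nu)\to(\infty,0)$. Then $A(yx)/a(y)\to\1_{\{x<0\}}$ for $x\neq0$. The functions $\abs{u}^2-(1+\eps^2)A^2$ and $\abs{u}^2u-\eps A^3$ have no spectrum in $(-\frac14,\frac14)$, so their integrals against $\ol{e_y}^2$ are exponentially small. Since $\int_{-\infty}^0\ol{e_y}^2dx=i/\pi$, dominated convergence gives
\begin{equation}
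-2i\beta_1(0)=\frac2\pi\bigl(1+\eps^2+o(1)\bigr)a^2,\qquad
-i\int\abs{u}^2u\,\ol{e_y}^2dx=\frac{\eps+o(1)}\pi\,a^3 .
\label{g8}
\end{equation}

\emph{Step 2: positivity.}
Fix a small $\eps_1>0$, independent of $x_0$. Then take $y_0$ large and $\nu$ small. For $y_0\le y\le\eta$, \eqref{g8} and \eqref{b4} give
\begin{equation}
\Re b(y,\eta)\geq\frac1\pi\int_y^\eta a(\tau)^2\,\frac{d\tau}\tau,\qquad\abs{\Im b(y,\eta)}\le C\ell(y_0)^2 .
\label{g9}
\end{equation}
Write $\calG_b=\calG_{\Re b}*\calG_{i\Im b}$. The first factor is positive and the second is close to $\delta$. By \eqref{g3} and \eqref{g8}, at any height $\eta$ where $\norm{g}_{L^1}\le\eps_1$, the function $\calG_{i\Im b}*\calN$ differs from $\eps a^3/\pi$ by at most $\eps a^3/2\pi$.

Suppose that $\norm{g(\eta)}_{L^1}\le\eps_1$ for all $\eta\in[y,Y]$. Then \eqref{g4} yields, pointwise in $s\in[0,T]$,
\begin{equation}
\abs{g(y)-G(y)}\le\tfrac12G(y)+o(1),\qquad
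G(y)=\frac\eps\pi\int_y^YI_0\bigl(2\sqrt{s\Re b(y,\eta)}\bigr)a(\eta)^3\,\frac{d\eta}{2\eta}.
\label{g10}
\end{equation}
The term $o(1)$ comes from $g(Y)$. For fixed $\nu>0$ the function $b$ is bounded, so this term tends to zero as $Y\to\infty$, uniformly in $y$.

\emph{Step 3: growth.}
At $\nu=0$ and $y=y_0$, the lower bound in \eqref{g9} equals $\frac{\Lambda'}{2\pi}(\log\log\eta)^2-O(1)$. With this value, the integrand in \eqref{g10} is
\[
(\log\eta)^{\sqrt{2\Lambda's/\pi}-3/2+o(1)} .
\]
For $s$ near $T$ the exponent exceeds $-1$, so the integral against $d\eta/\eta$ diverges. By Fatou's lemma, we can fix $\nu>0$ such that $\norm{G(y_0)}_{L^1}>3\eps_1$ for all large $Y$.

In view of \eqref{g10}, $\norm{g(y)}_{L^1}$ cannot stay below $\eps_1$ on $[y_0,Y]$. Let $y_1$ be the largest height at which it equals $\eps_1$. At this height, \eqref{g10} gives
\[
\norm{G}_{L^1}\geq\tfrac23\eps_1-o(1),\qquad
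\abs{m(T)-c}=\Bigl|\int_0^Tg\,ds\Bigr|\geq\tfrac13\eps_1-o(1).
\]
Since $\eps_1$ is small and $y_0$ is large, \eqref{g5} gives $\abs{(\Phi_Y(T)u)(iy_1)}\geq\eps_1/4$ for all large $Y$.

\emph{Step 4: conclusion.}
Convergence in $X$ is uniform on the ray $\{iy:y\geq1\}$. So Theorem~\ref{thm.e2} gives $\abs{(\Phi(T)u)(iy_1)}\geq\eps_1/5$ for some $y_1\geq1$. The flow commutes with dilations. By Theorem~\ref{thm.a1}(i), for large $n$ the function
\[
v(x)=(1-ix/n)^{-1}u(y_1x)\in H^2
\]
satisfies $\abs{(\Phi(T)v)(i)}\geq\eps_1/6$. By \eqref{g7}, $v\in\calB_\omega$ and $\norm{v}_{L^\infty}\le C\ell(x_0)$. Letting $x_0\to\infty$, we obtain the required sequence. \qed

\appendix

\section{Background on isometries and BMO}\label{app}

\subsection{Trace class perturbations of the shift}
The following statement combines the Wold decomposition with \cite[Lemma 4.3]{GP1}; see also \cite[Lemma 7.1]{GP2}.

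\begin{theorem}\label{thm.A}
Let $\Theta_0$ be unitarily equivalent to the shift in $H^2(\bbT)$. Let $\Theta$ be an isometry of the same space such that $\Theta-\Theta_0$ is trace class and $\Ker\Theta^*$ is spanned by a unit vector $q$. Then the vectors $\Theta^kq$, $k\geq0$, form an orthonormal basis of a reducing subspace of $\Theta$. On its orthogonal complement, $\Theta$ is unitary and has no absolutely continuous part.
\end{theorem}

\subsection{An interpolation inequality}
By the theorems of Nehari and Fefferman \cite[Chapter 1]{Pe}, $\norm{H_u}$ is equivalent to the BMO seminorm of $u$. This holds both on the line and on the circle with the variable $\zeta_y$, uniformly in $y$. For a function $f$ of mean zero on the circle, the Fefferman--Stein sharp function inequality \cite{FS} gives $\norm{f}_{L^p}^p\le C_p\norm{f}_{\rm BMO}^{p-2}\norm{f}_{L^2}^2$ for $2\le p<\infty$. Thus $f=u-u(iy)$ satisfies
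\begin{equation}
\norm{f^k}_y\le C_k\norm{H_u}^{k-1}\norm{f}_y,\qquad k=1,2,\dots
\label{A1}
\end{equation}

\end{document}
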